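\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\syst}{syst}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Metric bounds for random complex submanifolds\\ without the discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the estimates of Ancona and Gayet for the injectivity radius, the systoles and the curvature of a random complex submanifold of large degree $d$, in any codimension and in any projective manifold of dimension $n$. All of them follow from one bound on the second fundamental form, which comes from Taylor's formula and a union bound. The proof also improves the exponents: with probability at least $1-a$, the injectivity radius is at least $ca^{1/4}d^{-(n+2)/4}$. A polynomial lower bound for the spectral gap follows.
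\end{abstract}

\tableofcontents

\section{Introduction}

The zero set of a random holomorphic section is almost surely smooth, but the metric it inherits from the ambient manifold can have thin, strongly curved necks. Ancona and Gayet~\cite{AG} proved that, with high probability, these necks are no thinner than a negative power of the degree. They did so by estimating the distance from the section to the discriminant locus. We prove their theorem, in a stronger form, by a local argument.

\subsection{Plane curves}

Consider first the curve $Z(P)\subset \C P^2$ defined by
$$P=\sum_{i+j+k=d}\xi_{ijk}\sqrt{\frac{d!}{i!j!k!}}\,X_0^iX_1^jX_2^k,$$
where the $\xi_{ijk}$ are independent standard complex Gaussians. Give it the induced Fubini--Study metric. We write $\inj$ for the injectivity radius, $\syst$ for the length of a shortest non-contractible loop, $K$ for the curvature and $\lambda_1$ for the first positive eigenvalue of the Laplacian.

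\begin{theorem}\label{plane}
There exists $c>0$ such that, for all large $d$ and all $t\in(0,1]$, with probability at least $1-t^4$ the curve $Z(P)$ satisfies
$$\frac12\syst\geq\inj\geq\frac{ct}{d},\qquad \sup|K|\leq\Big(\frac{d}{ct}\Big)^2,\qquad\lambda_1\geq\frac{ct^2}{d^4}.$$
\end{theorem}

In~\cite{AG}, the bounds $\syst\geq d^{-4}$, $|K|\leq d^5$ and $\lambda_1\geq\exp(-d^{11/2})$ are given with probability tending to one. In the case of curves, the same authors later bounded the spectral gap through the Cheeger constant~\cite{AG2}. In the other direction, Gayet~\cite{Gayet} showed that $\syst\leq d^{-1/2}$ with probability bounded away from zero.

\subsection{The general setting}

Let $X$ be a compact complex manifold of dimension $n\geq2$. Let $(L,h)$ be a Hermitian holomorphic line bundle whose curvature $\omega=\frac{1}{2i\pi}\partial\bar\partial\log|e|_h^2$ is positive, $e$ being a local holomorphic frame, and put $g=\omega(\cdot,i\cdot)$. Let $(E,h_E)$ be a Hermitian holomorphic vector bundle of rank $r$. We assume $1\leq r<n$, since otherwise the zero sets are almost surely finite.

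Equip $H^0(X,E\otimes L^d)$ with the $L^2$ product given by $h_E\otimes h^d$ and $\omega^n/n!$, and choose an orthonormal basis $(S_i)$. We denote by $\mu_d$ the law of
$$s=\sum_i\xi_iS_i,$$
where the $\xi_i$ are independent standard complex Gaussians, with $\E|\xi_i|^2=1$. The zero set $Z(s)$ carries the metric induced by $g$, and $K$ now denotes its sectional curvature. As in~\cite{AG}, $\syst_k$ is half the infimum of the diameters of the cycles that are non-zero in $H_k(Z(s),\R)$. An infimum over the empty set is $+\infty$. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $(X,L,h,E,h_E)$ and may change from line to line.

\begin{theorem}\label{main}
There exist $c>0$ and $d_0$ with the following property. Let $d\geq d_0$, $a\in(0,1]$ and
$$\rho=c\,a^{\frac14}\,d^{-\frac{n+2}{4}}.$$
Then, with $\mu_d$-probability at least $1-a$, the section $s$ vanishes transversally and $Z(s)$ satisfies
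\begin{equation}\label{bounds}
\inj\geq\rho,\qquad\sup|K|\leq\rho^{-2},\qquad\syst\geq2\rho,\qquad\syst_k\geq\rho/2\quad\text{for all }k\geq1.
\end{equation}
\end{theorem}

\begin{corollary}\label{gap}
On the same event, $\lambda_1(Z(s))\geq c\,\rho^{4(n-r)-2}d^{-2r}$.
\end{corollary}

Theorem~\ref{plane} is the case of $\mathcal O(1)\to\C P^2$, with $E$ the trivial line bundle and $a=t^4$.

For a positive sequence $a_d\to0$, Theorems 1.5 to 1.8 of~\cite{AG} assert that for large $d$, with probability at least $1-C(a_d+1/d)$,
\begin{gather*}
\syst,\ \syst_k,\ \inj\ \geq\ \frac{a_d}{C\sqrt{\log d}}\,d^{-\frac{3n+1}2},\qquad
\sup|K|\leq\frac{C}{a_d}\,d^{\frac{3n+3}2}\log d,\\
\lambda_1\geq\exp\Big(-\frac{C}{\sqrt{a_d}}\,d^{\frac{3n+3+12r}4}\sqrt{\log d}\Big).
\end{gather*}
All four theorems follow by taking $a=1/d$ above. Indeed, we then have $\rho=cd^{-(n+3)/4}$ and $\rho^{-2}=Cd^{(n+3)/2}$, the gap is at least a fixed negative power of $d$, and $a_d\leq1$ for large $d$. The deterministic diameter bound~\cite[Theorem 1.9]{AG} is a separate statement, which is neither used nor reproved here.

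\medskip\noindent
{\bf Open question.} Is $d^{-(n+2)/4}$ the true order of the injectivity radius? We prove no matching upper bound. For $n=r=1$, Feng and Yao~\cite{FY} showed that the smallest distance between two zeros has order $d^{-3/4}$, with a quartic lower tail, which agrees with our exponents.

\medskip\noindent
{\bf Idea of the proof for hypersurfaces.} Dilate lengths by $\sqrt d$, so that $s$ is locally a Gaussian holomorphic function $f$ of size about one. If $f$ has a zero at which $|Df|\leq\ep$, then $|f|\lesssim\ep^2$ and $|Df|\lesssim\ep$ at the nearest point of an $\ep$-net. At a given point, this has probability $O(\ep^4\ep^{2n})$. The net has $O(d^n\ep^{-2n})$ points, so the total probability is $O(d^n\ep^4)$. Outside this event, the geodesics of $Z(s)$ have acceleration $O(1/\ep)$ in $X$. This bounds the curvature and prevents geodesics from closing up quickly, which bounds the injectivity radius and hence the systoles.

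The proof in~\cite{AG} combines a formula for the distance to the discriminant, a Segre class computation of its degree, a volume estimate for tubes around algebraic varieties, concentration bounds for global $C^k$ norms and a quantitative implicit function theorem. None of these is needed here. Apart from textbook facts, we use only the leading term of the Bergman kernel on the diagonal, where~\cite{AG} uses near-diagonal asymptotics.

The method has well-known precedents. Spreading a near-singularity over a small ball is how Nazarov and Sodin~\cite[Section 5]{NS} quantify Bulinskaya's lemma; see also~\cite{BG}. For real polynomial systems, Erg\"ur, Paouris and Rojas~\cite{EPR} use nets to bound condition numbers. La Valle and Tonelli-Cueto~\cite{LT} bound the reach in this way, by comparing the second derivative with the least singular value of the first. A quartic tail for the condition number of square complex systems goes back to Shub and Smale~\cite{SS}. Our contribution is to show that one local estimate of this kind, Proposition~\ref{trans}, suffices for the whole theorem in the K\"ahler setting.

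\section{Preliminaries}

\subsection{The Bergman kernel on the diagonal}

Let $B_d(x)=\sum_iS_i(x)\otimes S_i(x)^*=\E[s(x)\otimes s(x)^*]\in\mathrm{End}(E_x)$. We use the leading term of the expansion of Tian, Catlin, Zelditch and Wang.

\begin{theorem}[{\cite[Theorems 1.1 and 1.3]{DLM}}]\label{bergman}
As $d\to\infty$, $d^{-n}B_d\to\id_E$ in $C^2(X,\mathrm{End}\,E)$.
\end{theorem}

For each $x\in X$, choose holomorphic coordinates $w$ centered at $x$, a holomorphic trivialization of $E$ and a holomorphic frame $e$ of $L$. Write $|u|^2_{h_E}=u^*H(w)u$ and $|e|_h^2=\exp(-\varphi(w))$. We require that
$$g\text{ is Euclidean at }0,\qquad H(0)=\id,\qquad\varphi(w)=\pi|w|^2+O(|w|^3).$$
To achieve this, start from a finite atlas, change the coordinates affinely and the frame of $E$ linearly, and multiply $e$ by the exponential of a holomorphic quadratic polynomial. The charts then contain a ball of fixed radius, on which $g$, $H$ and $\varphi$ are bounded in $C^3$ uniformly in $x$.

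Let $\B$ be the unit ball of $\C^n$. The \emph{rescaled chart at $x$} is given by $z=\sqrt d\,w\in2\B$. In this chart we write
$$s=d^{n/2}f(z)\otimes e^{d},\qquad f:2\B\to\C^r\text{ holomorphic},\qquad\|f\|=\sup_{\B}|f|.$$

\begin{lemma}\label{chart}
There exists $d_0$ such that for all $d\geq d_0$, in every rescaled chart:
\begin{enumerate}
\item[(i)] the metric $g_d=d\cdot g$ satisfies $\frac12|v|\leq|v|_{g_d}\leq2|v|$, and its Christoffel symbols are bounded by $1$;
\item[(ii)] $\E|f(z)|^2\leq C$ for all $z\in2\B$;
\item[(iii)] the covariance matrix of $(f(0),Df(0))\in\C^{r+nr}$ is at least $\frac12\id$.
\end{enumerate}
\end{lemma}

\begin{proof}
All the limits below are uniform in $x$. The coefficients of $g_d$ are $g_{ij}(z/\sqrt d)$, which tend to $\delta_{ij}$ in $C^1(2\B)$. This gives (i). The matrix of $s\otimes s^*$ is $d^n\exp(-d\varphi)ff^*H$, so by Theorem~\ref{bergman},
$$Q(z):=\E[f(z)f(z)^*]=\big(\exp(d\varphi)\,d^{-n}B_dH^{-1}\big)(z/\sqrt d)\longrightarrow\exp(\pi|z|^2)\,\id\quad\text{in }C^2(2\B).$$
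This gives (ii). Since $f$ is holomorphic, the covariance matrix in (iii) has blocks $Q$, $\partial_iQ$, $\bar\partial_jQ$ and $\partial_i\bar\partial_jQ$, evaluated at $0$. It therefore tends to $\mathrm{diag}(\id_r,\pi\,\id_{nr})$.
\end{proof}

\subsection{Quantitative transversality}

Say that $x\in X$ is \emph{$\ep$-bad} for $s$ if, in the rescaled chart at $x$, there exist $z\in\ep\B$ and a complex linear form $\ell$ of norm one on $\C^r$ such that
$$f(z)=0\qquad\text{and}\qquad|\ell Df(z)|\leq\ep\|f\|.$$

\begin{proposition}\label{trans}
There exist $\ep_0\in(0,\frac12]$ and $C$ such that for all $d\geq d_0$, $x\in X$ and $0<\ep\leq\ep_0$,
$$\mu_d[\,x\text{ is $\ep$-bad}\,]\leq C\ep^{2n+4}.$$
\end{proposition}

\begin{proof}
By Cauchy's inequalities, $|Df|$ and $|D^2f|$ are at most $C\|f\|$ on $\frac12\B$. Unit forms modulo a phase make up $\C P^{r-1}$. Hence there is a set $\Lambda$ of at most $C\ep^{2-2r}$ unit forms such that every unit form is, up to a phase, within $\ep$ of $\Lambda$. If $x$ is $\ep$-bad, then $f(z)=0$ and $|\ell Df(z)|\leq C\ep\|f\|$ for some $z\in\ep\B$ and some $\ell\in\Lambda$. Taylor's formula at $z$ gives
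\begin{equation}\label{small}
|\ell f(0)|\leq C\ep^2\|f\|,\qquad|f(0)|\leq C\ep\|f\|,\qquad|\ell Df(0)|\leq C\ep\|f\|.
\end{equation}
It thus suffices to show that, for a fixed $\ell$, the event~\eqref{small} has probability at most $C\ep^{2n+2r+2}$. After a unitary change of basis, $\ell$ is the first coordinate of $\C^r$.

Consider the linear map $J:s\mapsto(f(0),\ell Df(0))\in\C^{r+n}$. The covariance $JJ^*$ of $J(s)$ is a principal submatrix of the one in Lemma~\ref{chart}(iii), so $JJ^*\geq\frac12\id$. In particular, the density of $J(s)$ is bounded by $C$.

To deal with the random factor $\|f\|$ in~\eqref{small}, write $s=s_0+s_1$ with $s_0\in\ker J$ and $s_1\perp\ker J$, and accordingly $f=f_0+f_1$. Then $J(s)=J(s_1)$ is independent of $f_0$, and $\|s_1\|_{L^2}\leq\sqrt2\,|J(s)|$. Lemma~\ref{chart}(ii) bounds the Hilbert--Schmidt norm of the evaluation map $s\mapsto f(z)$, so
$$\|f_1\|\leq C|J(s)|\qquad\text{and}\qquad\E|f_0(z)|^2\leq C\quad\text{for }z\in2\B.$$
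On the event~\eqref{small} we get $\|f\|\leq\|f_0\|+C\ep\|f\|$, hence $\|f\|\leq2\|f_0\|$ if $\ep_0$ is small enough. Given $f_0$, this event therefore confines $J(s)$ to a polydisc with one radius equal to $C\ep^2\|f_0\|$ and $n+r-1$ radii equal to $C\ep\|f_0\|$. Its probability is at most
$$C\ep^{2n+2r+2}\,\E\|f_0\|^{p},\qquad\text{where }p=2n+2r.$$
Finally, $|f_0|^p$ is subharmonic and $f_0(z)$ is a centered Gaussian vector of bounded variance, so $\E\|f_0\|^p\leq C\int_{2\B}\E|f_0|^p\leq C$.
\end{proof}

\section{Proofs of the theorems}

\subsection{The second fundamental form}

Let $\sigma$ be the second fundamental form of a closed submanifold $Z\subset X$, and let $\kappa(Z)$ be the maximum of $|\sigma(v,v)|_g$ over the unit tangent vectors of $Z$. If $\gamma$ is a geodesic of $Z$, its acceleration in $X$ is the normal vector $\sigma(\dot\gamma,\dot\gamma)$. In coordinates, with $\Gamma$ the ambient Christoffel symbols,
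\begin{equation}\label{acc}
\sigma(\dot\gamma,\dot\gamma)=\ddot\gamma+\Gamma(\dot\gamma,\dot\gamma).
\end{equation}

\begin{proposition}\label{second}
Let $d\geq d_0$ and $0<\ep\leq\ep_0$. With probability at least $1-Cd^n\ep^4$, the section $s$ vanishes transversally and $\kappa(Z(s))\leq C\sqrt d/\ep$.
\end{proposition}

\begin{proof}
Cover $(X,g_d)$ by at most $Cd^n\ep^{-2n}$ open balls of radius $\ep/2$. By Lemma~\ref{chart}(i), each of them lies in $\ep\B$ in the rescaled chart at its center. By Proposition~\ref{trans}, with probability at least $1-Cd^n\ep^4$ no center is $\ep$-bad. Assume that this is the case.

Any point of $Z(s)$ is then a point $z\in\ep\B$ of one of these charts, and $|\ell Df(z)|>\ep\|f\|$ for every unit form $\ell$. So $Df(z)$ is onto, and has a right inverse of norm at most $1/(\ep\|f\|)$. Let $\gamma$ be a geodesic of $Z(s)$ through $z$, with unit speed for $g_d$, and let $A=\sigma(\dot\gamma,\dot\gamma)$ at $z$. Differentiating $f\circ\gamma=0$ twice, and using~\eqref{acc} and Cauchy's inequalities, we get
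$$|Df(A)|=\big|Df(\Gamma(\dot\gamma,\dot\gamma))-D^2f(\dot\gamma,\dot\gamma)\big|\leq C\|f\|.$$
Since $A$ is $g_d$-orthogonal to $\ker Df(z)$, it is the $g_d$-shortest preimage of $Df(A)$. Hence $|A|_{g_d}\leq C/\ep$. Returning from $g_d$ to $g$ multiplies geodesic curvatures by $\sqrt d$.
\end{proof}

\subsection{Curvature, injectivity radius and systoles}

The rest of the argument is deterministic.

\begin{lemma}[Klingenberg, see {\cite[Section 6.4]{Petersen}}]\label{kling}
Let $M$ be a closed Riemannian manifold whose sectional curvatures are at most $b^2$, with $b>0$, and whose non-constant closed geodesics all have length at least $T$. Then $\inj M\geq\min(\pi/b,T/2)$.
\end{lemma}

This lemma involves all closed geodesics, including the contractible ones. For this reason we bound the injectivity radius first and deduce the systoles from it, reversing the order of~\cite{AG}.

\begin{proof}[Proof of Theorem~\ref{main}]
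Apply Proposition~\ref{second} with $\ep=c(a/d^n)^{1/4}$ and $c$ small. With probability at least $1-a$, the section vanishes transversally and $Z=Z(s)$ satisfies
$$\kappa(Z)\leq\kappa:=Ca^{-\frac14}d^{\frac{n+2}4},$$
where we may assume $\kappa\geq1$.

\emph{Curvature.} For orthonormal tangent vectors $u,v$, polarization gives $|\sigma(u,v)|\leq\kappa$. The Gauss equation
$$K(u,v)=K^X(u,v)+\langle\sigma(u,u),\sigma(v,v)\rangle-|\sigma(u,v)|^2$$
then gives $|K|\leq C\kappa^2$.

\emph{Injectivity radius.} Let $\gamma$ be a closed geodesic of $Z$ of length $T>0$, with unit speed for $g$. Either $T\geq c$, or $\gamma$ stays in a small fixed ball of the chart $w$ centered at $\gamma(0)$. In the second case, $|\dot\gamma(0)|=1$ and $|\ddot\gamma|\leq C\kappa$ by~\eqref{acc}, so
$$0=|\gamma(T)-\gamma(0)|\geq T-C\kappa T^2.$$
In both cases $T\geq c/\kappa$, and Lemma~\ref{kling} gives $\inj Z\geq c/\kappa$. The first two bounds of~\eqref{bounds} therefore hold with $\rho=c/\kappa$ and $c$ small enough.

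\emph{Systoles.} Since $\inj Z\geq\rho$, the open balls of radius $\rho$ in $Z$ are contractible. A loop of length less than $2\rho$ lies in such a ball, so it is contractible. A $k$-cycle of diameter less than $\rho$ also lies in such a ball, so it is a boundary if $k\geq1$. This proves the last two bounds.
\end{proof}

\subsection{Spectral gap}

Corollary~\ref{gap} follows from a general fact about manifolds of bounded geometry. The discretization argument is classical, see for instance~\cite{Kanai}. We include it to make the exponents explicit.

\begin{lemma}\label{poincare}
Let $M$ be a closed Riemannian manifold of dimension $m\geq2$, with $\inj M\geq\rho$ and $|K|\leq\rho^{-2}$. Then $\lambda_1(M)\geq c\,\rho^{2m-2}\vol(M)^{-2}$, where $c>0$ depends only on $m$.
\end{lemma}

\begin{proof}
In this proof the constants depend only on $m$. We may assume that $M$ is connected and, by scaling, that $\rho=1$. By Rauch's comparison theorem, the metric of a unit ball in normal coordinates is within a factor $C$ of the Euclidean metric. Let $x_1,\dots,x_N$ be a maximal $\frac14$-separated set. The balls $B(x_i,\frac14)$ cover $M$ and the balls $B(x_i,\frac18)$ are disjoint. Comparing volumes, we see that $N\leq C\vol M$ and that each point lies in at most $C$ of the balls $U_i=B(x_i,\frac12)$.

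Let $u$ be a smooth function with $\int_M|\nabla u|^2=1$. Let $u_i$ be its mean over $U_i$, and put $b_i=\|\nabla u\|_{L^2(U_i)}$, so that $\sum b_i^2\leq C$. The Euclidean Poincar\'e inequality gives $\|u-u_i\|_{L^2(U_i)}\leq Cb_i$. If $B(x_i,\frac14)$ meets $B(x_j,\frac14)$, then $U_i\cap U_j$ contains a ball of radius $\frac14$, whence $|u_i-u_j|\leq C(b_i+b_j)$. Since $M$ is connected, any two indices are joined by a chain of such pairs without repetition. Thus $|u_i-u_1|\leq C\sum_jb_j\leq C\sqrt N$ for all $i$, and
$$\int_M|u-u_1|^2\leq C\sum_{i=1}^N(b_i^2+N)\leq CN^2.$$
The variational characterization of $\lambda_1$ gives $\lambda_1\geq cN^{-2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{gap}]
The class of $Z(s)$ is Poincar\'e dual to $c_r(E\otimes L^d)$, so
$$\vol Z(s)=\frac1{(n-r)!}\int_Xc_r(E\otimes L^d)\wedge\omega^{n-r}\leq Cd^r.$$
Now apply Lemma~\ref{poincare} with $m=2(n-r)$.
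\end{proof}

\end{document}
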